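\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Equal values of cubic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Let $\mathcal C$ be an integral cubic form in $s\ge 2$ variables which is not a rational multiple of the cube of a linear form. Kowalski and Vaughan proved that the equation
\[
\mathcal C(\mathbf x)=\mathcal C(\mathbf X)
\]
has $\ll P^{2s-2+\varepsilon}$ integer solutions with $\mathbf x,\mathbf X\in[-P,P]^s$. We give a short, self-contained proof, in which one fixes $\mathbf x+\mathbf X$ and counts the divisors of a single integer. We also show that the implicit constant can be taken independent of $\mathcal C$.
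\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
\label{sec:one}

\noindent The question considered here arose in the work of Kowalski and Vaughan \cite{KV24} on squarefree values of polynomials. Given an integral cubic form $\mathcal C$ in $s$ variables and $P\ge1$, write $M(P)$ for the number of pairs of integer points $\mathbf x,\mathbf X\in[-P,P]^s$ with
\begin{equation}
\label{eq:one1}
\mathcal C(\mathbf x)=\mathcal C(\mathbf X).
\end{equation}
Call a form \emph{degenerate} when it equals $a\mathcal L^3$, where $a\in\mathbb Q$ and $\mathcal L$ is a linear form with rational coefficients. The main result of \cite{KV24}, Theorem 1.1 there, is the following bound for fixed $\mathcal C$. Our purpose is to give a simpler proof of it.

\begin{theorem}
\label{thm:one1}
Let $s\ge2$, and let $\mathcal C$ be a non-degenerate integral cubic form in $s$ variables whose coefficients lie in $[-H,H]$. Then
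\[
M(P)\ll H^{\varepsilon}P^{2s-2+\varepsilon}.
\]
\end{theorem}

The exponent $2s-2$ cannot be lowered, since it is attained whenever $\mathcal C$ involves only $x_1$ and $x_2$. A little linear algebra removes the dependence on the form altogether.

\begin{corollary}
\label{thm:one2}
Under the same hypotheses $M(P)\ll P^{2s-2+\varepsilon}$, with an implicit constant depending only on $s$ and $\varepsilon$.
\end{corollary}

We know of two earlier routes to these bounds. The proof in \cite{KV24} is by induction on $s$, and starts from the theorem of Bombieri and Schmidt \cite{BS87} on Thue's equation. In the inductive step Cauchy's inequality confines the difference $\mathbf x-\mathbf X$ to a plane. This difference is then fixed, which leaves a conic. The points on the conic are counted by a lemma with nine cases, and most of the labour goes into the conics which degenerate.

Alternatively, (\ref{eq:one1}) defines an absolutely irreducible cubic hypersurface, so one may invoke the dimension growth theorem of Salberger \cite[Theorem 0.1]{PS23}. The uniform version of that theorem in degree three, which would give Corollary \ref{thm:one2}, is the subject of a recent preprint of Huang and Liu \cite{HL26}. These results are far more general, and their proofs are correspondingly longer.

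We keep the application of Cauchy's inequality from \cite{KV24}, but then fix the \emph{sum} $\mathbf x+\mathbf X$. The coordinates $g,h$ of the difference satisfy an equation with no constant or quadratic terms,
\begin{equation}
\label{eq:one2}
F(g,h)+Ag+Bh=0,
\end{equation}
in which the binary cubic form $F$ is the same for all the sums. When $F(B,-A)\ne0$ the solutions are controlled by the divisors of this integer, and the sums with $F(B,-A)=0$ are so few that a trivial estimate suffices. This is the only division into cases in the count. There is no induction, and no appeal to Diophantine approximation, the theory of conics or the determinant method.

We use three textbook facts. The first is the bound $d(n)\ll n^\varepsilon$ for the divisor function. The second is the unique factorisation of ideals in a number field. The third, which we call the \emph{trivial bound}, is that a non-zero polynomial of degree at most $D$ in $s$ variables has at most $D|\mathcal S|^{s-1}$ zeros in $\mathcal S^s$, for any finite set $\mathcal S\subset\mathbb Z$.

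Throughout, $\varepsilon$ is an arbitrary positive number. Implicit constants depend at most on $s$ and $\varepsilon$, and in Lemma \ref{lem:two1} on $k$.

\section{Lemmata}
\label{sec:two}

\noindent The first lemma is the well known divisor bound in a number field; compare Chang \cite{MC03} or the proof of Lemma 2.2 of \cite{HL26}. We include the usual argument.

\begin{lemma}
\label{lem:two1}
Let $K$ be a number field of degree $k$, let $T\ge2$, and let $n\in\mathbb Z$ satisfy $0<|n|\le T$. Then $\ll T^{\varepsilon}$ integers $\alpha$ of $K$ divide $n$ and have $|\sigma\alpha|\le T$ for every embedding $\sigma:K\to\mathbb C$.
\end{lemma}

\begin{proof}
A rational prime is a product of at most $k$ prime ideals, so its $j$th power has at most $(j+1)^k$ ideal divisors. Hence there are at most $d(|n|)^k$ choices for the ideal $(\alpha)$. The norm of $\alpha$ is a non-zero integer, so $T^{1-k}\le|\sigma\alpha|\le T$, and there are $\ll(\log T)^k$ choices for the $k$-tuple of integers $\lfloor\log|\sigma\alpha|\rfloor$. If $\alpha$ and $\beta$ give the same ideal and the same $k$-tuple, then $\alpha/\beta$ is an algebraic integer whose conjugates all have modulus less than $3$. Its characteristic polynomial has bounded integer coefficients, so there are $\ll1$ possibilities for $\alpha/\beta$. The total is therefore $\ll d(|n|)^k(\log T)^k\ll T^\varepsilon$.
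\end{proof}

Next we count the solutions of (\ref{eq:one2}). The integer $F(B,-A)$ is, up to sign, the resultant of $F(x,y)$ and $Ax+By$, and its use is familiar from the study of equal values of two binary forms, for which see Evertse, Gy\H ory, Shorey and Tijdeman \cite{EGST87}. A resultant is combined with the divisor bound in much the same way, for singular plane cubics, in the proof of Lemma 5.1 of \cite{HL26}.

\begin{lemma}
\label{lem:two2}
Let $Q\ge2$, and suppose that $A$, $B$ and the coefficients of
\begin{equation}
\label{eq:two1}
F(x,y)=c(x-\theta_1y)(x-\theta_2y)(x-\theta_3y),\qquad c\ne0,\quad\theta_1\ne\theta_2,
\end{equation}
are integers in $[-Q,Q]$. If $R=F(B,-A)$ is non-zero, then (\ref{eq:one2}) has $\ll Q^\varepsilon$ solutions in integers $g,h\in[-Q,Q]$.
\end{lemma}

\begin{proof}
Write a solution other than $(0,0)$ as $(tx,ty)$, with $t\ge1$ and $x,y$ coprime, and put $m=F(x,y)$. Then
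\begin{equation}
\label{eq:two2}
t^2m+Ax+By=0.
\end{equation}
Thus $-Ax\equiv By\pmod m$, where a congruence modulo $0$ means an equality. Hence, modulo $m$,
\begin{align*}
x^3R&=F(Bx,-Ax)\equiv F(Bx,By)=B^3m\equiv0,\\
y^3R&=F(By,-Ay)\equiv F(-Ax,-Ay)=-A^3m\equiv0.
\end{align*}
As $x$ and $y$ are coprime, $m$ divides $R$. In particular $m\ne0$, so by (\ref{eq:two2}) the pair $x,y$ determines $t$.

The numbers $c\theta_i$ are the roots of the monic integral polynomial $c^2F(z/c,1)$, and they are $\ll Q$. Therefore the numbers $\alpha_i=cx-c\theta_iy$ are integers of the field $\mathbb Q(\theta_1,\theta_2,\theta_3)$, which has degree at most $6$, and all their conjugates are $\ll Q^2$. Their product is $c^2m$, so each of them divides the non-zero integer $c^2R\ll Q^6$. By Lemma \ref{lem:two1} there are $\ll Q^\varepsilon$ choices for $\alpha_1$ and $\alpha_2$, and these determine $x$ and $y$ because $\theta_1\ne\theta_2$.
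\end{proof}

The last lemma supplies a plane on which $\mathcal C$ is not a cube.

\begin{lemma}
\label{lem:two3}
Let $\mathcal C$ be as in Theorem \ref{thm:one1}. There are linearly independent vectors $\mathbf a,\mathbf b\in\{0,1,2,3\}^s$ such that $F(x,y)=\mathcal C(x\mathbf a+y\mathbf b)$ has the shape (\ref{eq:two1}).
\end{lemma}

\begin{proof}
Since $\mathcal C$ is not the zero form, the trivial bound gives an $\mathbf a\in\{0,1,2,3\}^s$ with $c=\mathcal C(\mathbf a)\ne0$. Let $\mathcal L(\mathbf x)=\mathbf x\cdot\nabla\mathcal C(\mathbf a)$. As $\mathcal C$ is non-degenerate, $27c^2\mathcal C-\mathcal L^3$ is not the zero form either, and we choose $\mathbf b\in\{0,1,2,3\}^s$ at which it does not vanish. Now
\[
F(x,y)=cx^3+\mathcal L(\mathbf b)x^2y+\cdots+\mathcal C(\mathbf b)y^3.
\]
If this were $c(x-\theta y)^3$, then we would have $\mathcal L(\mathbf b)^3=-27c^3\theta^3=27c^2\mathcal C(\mathbf b)$, contrary to the choice of $\mathbf b$. So $F(x,1)$ has two distinct roots. This also shows that $\mathbf b$ is not a multiple of $\mathbf a$.
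\end{proof}

\section{Proof of Theorem \ref{thm:one1}}
\label{sec:three}

\noindent Take $\mathbf a$, $\mathbf b$ and $F$ from Lemma \ref{lem:two3}, and let $\Lambda=\mathbb Z\mathbf a+\mathbb Z\mathbf b$. A coset of $\Lambda$ in $\mathbb Z^s$ which meets $[-P,P]^s$ has at least $P^2$ points in $[-7P,7P]^s$, so there are $\ll P^{s-2}$ such cosets $\Gamma$. Let $r_\Gamma(n)$ be the number of $\mathbf x\in\Gamma\cap[-P,P]^s$ with $\mathcal C(\mathbf x)=n$. Cauchy's inequality gives
\begin{equation}
\label{eq:three1}
M(P)=\sum_n\Big(\sum_\Gamma r_\Gamma(n)\Big)^2\ll P^{s-2}\sum_\Gamma\sum_n r_\Gamma(n)^2=P^{s-2}M^*(P),
\end{equation}
where $M^*(P)$ counts those solutions of (\ref{eq:one1}) in the box for which $\mathbf x-\mathbf X\in\Lambda$.

For such a solution put
\[
\mathbf u=\mathbf x+\mathbf X,\qquad \mathbf v=\mathbf x-\mathbf X=g\mathbf a+h\mathbf b.
\]
Then $\mathbf u\in[-2P,2P]^s$, the integers $g,h$ are $\ll P$ by the independence of $\mathbf a$ and $\mathbf b$, and $\mathbf u,g,h$ determine the solution. By Taylor's formula,
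\[
8\big(\mathcal C(\mathbf x)-\mathcal C(\mathbf X)\big)=\mathcal C(\mathbf u+\mathbf v)-\mathcal C(\mathbf u-\mathbf v)=2\big(\mathcal C(\mathbf v)+\mathbf v\cdot\nabla\mathcal C(\mathbf u)\big).
\]
Thus, with $A=\mathbf a\cdot\nabla\mathcal C$ and $B=\mathbf b\cdot\nabla\mathcal C$, the equation becomes
\begin{equation}
\label{eq:three2}
F(g,h)+A(\mathbf u)g+B(\mathbf u)h=0.
\end{equation}

We claim that the sextic form
\[
R(\mathbf u)=F\big(B(\mathbf u),-A(\mathbf u)\big)=c\prod_{i=1}^3\big(B(\mathbf u)+\theta_iA(\mathbf u)\big)
\]
is not identically zero. Otherwise $B+\theta A$ vanishes identically for some $\theta$, and taking $\mathbf u=x\mathbf a+y\mathbf b$ gives $\partial F/\partial y+\theta\,\partial F/\partial x=0$. Then $F$ is constant in the direction $(\theta,1)$, so $F(x,y)=F(x-\theta y,0)=c(x-\theta y)^3$. This contradicts $\theta_1\ne\theta_2$.

By the trivial bound there are therefore $\ll P^{s-1}$ points $\mathbf u$ with $R(\mathbf u)=0$. For each of them (\ref{eq:three2}) has $\ll P$ solutions, since $c\ne0$ and so each $h$ allows at most three values of $g$. For each of the $\ll P^s$ remaining points $\mathbf u$ we may apply Lemma \ref{lem:two2} with $Q\ll HP^2$, and there are $\ll(HP)^\varepsilon$ solutions. Hence
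\[
M^*(P)\ll P^{s-1}\cdot P+P^s(HP)^\varepsilon,
\]
and the theorem follows from (\ref{eq:three1}). \qed

\section{The proof of Corollary \ref{thm:one2}}
\label{sec:four}

\noindent We adapt a device of Heath-Brown \cite[Theorem 4]{HB02}. Let $V$ be the space of rational cubic forms $\mathcal D$ such that $\mathcal D(\mathbf x)=\mathcal D(\mathbf X)$ for every pair counted by $M(P)$. These conditions are linear equations in the $N=\binom{s+2}{3}$ coefficients of $\mathcal D$, and the equations have integer coefficients of size at most $2P^3$. By Cramer's rule, $V$ has a basis of integral forms with coefficients $\ll P^{3N}$.

Suppose that every form in this basis is degenerate. Since $\mathcal C\in V$, the basis has at least two members, say $a_1\mathcal L_1^3$ and $a_2\mathcal L_2^3$, and $\mathcal L_1$, $\mathcal L_2$ are not proportional. The sum of these two members has three non-proportional linear factors over $\mathbb C$, and so is non-degenerate.

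In any event, then, $V$ contains a non-degenerate integral form $\mathcal D$ with coefficients $\ll P^{3N}$. Every pair counted by $M(P)$ satisfies $\mathcal D(\mathbf x)=\mathcal D(\mathbf X)$, so Theorem \ref{thm:one1} applied to $\mathcal D$ gives $M(P)\ll P^{2s-2+(3N+1)\varepsilon}$. As $\varepsilon$ is arbitrary, this suffices. \qed

\begin{thebibliography}{9}

\bibitem{BS87}
E. Bombieri and W. M. Schmidt, \emph{On Thue's equation}, Invent. Math. \textbf{88} (1987), 69--81.

\bibitem{MC03}
M.-C. Chang, \emph{Factorization in generalized arithmetic progressions and applications to the Erd\H os--Szemer\'edi sum-product problems}, Geom. Funct. Anal. \textbf{13} (2003), 720--736.

\bibitem{EGST87}
J.-H. Evertse, K. Gy\H ory, T. N. Shorey and R. Tijdeman, \emph{Equal values of binary forms at integral points}, Acta Arith. \textbf{48} (1987), 379--396.

\bibitem{HB02}
D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. (2) \textbf{155} (2002), 553--595.

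\bibitem{HL26}
J. Huang and C. Liu, \emph{The dimension growth conjecture in degree three}, preprint (2026), arXiv:2612.12301.

\bibitem{KV24}
J. M. Kowalski and R. C. Vaughan, \emph{Squarefree density of polynomials}, Acta Arith. \textbf{214} (2024), 215--233; arXiv:2309.10189.

\bibitem{PS23}
P. Salberger, \emph{Counting rational points on projective varieties}, Proc. London Math. Soc. (3) \textbf{126} (2023), 1092--1133.

\end{thebibliography}

\end{document}
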